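\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bFp}{\mathbb{F}_p}

\begin{document}

\title[Complete expanders]{Explicit complete expanders over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit functions $f:\bFp\times\bFp\to\bFp$ such that
$$
|f(A,B)|\gg\min(n^2,p)
$$
for every $n$ and all $n$-element sets $A,B\subset\bFp$. This is the largest possible order of growth. It solves the problem, raised by Hegyv\'ari and Hennecart, of finding an explicit complete expander. More precisely, for each $\eta>0$ we obtain a function with $|f(A,B)|\ge(1-\eta)n^2$ in the whole range $C(\eta)\le n\le c(\eta)\sqrt p$. Our functions are evaluated by a bounded number of integer additions, multiplications and divisions with remainder.
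\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\bFp$ be the field of prime order $p$. We identify it with $\{0,1,\dots,p-1\}$, and we do the same for all other prime fields. The notations $X\gg Y$, $Y\ll X$ and $Y=O(X)$ all mean that $|Y|$ is at most a constant times $X$, and $X\asymp Y$ means $X\ll Y\ll X$. For $f:\bFp\times\bFp\to\bFp$ and $A,B\subset\bFp$ we put
$$
f(A,B)=\{f(a,b)\,:\,a\in A,\ b\in B\}.
$$

If $|A|=|B|=n$, then $|f(A,B)|\le\min(n^2,p)$. How close to this bound can an explicit function stay, for all $A$ and $B$ at once? Hegyv\'ari and Hennecart \cite[Section 4]{HH1} call a family of functions, one for each $p$, a \emph{complete expander} according to $\alpha\in(0,1)$ if
$$
|A|,|B|\asymp p^{\alpha}\Rightarrow |f(A,B)|\gg p^{\min(2\alpha,1)}.
$$
They call it a \emph{strong expander} if this holds with a loss $p^{o(1)}$. Following Bourgain \cite{Bo}, they pointed out that random functions are strong expanders, while no explicit example of either kind was known for even one value of $\alpha$.

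The bounds known for polynomials are far from this. Bourgain \cite{Bo} proved that $x(x+y)$ gains a small power of $n$, and further examples were given in \cite{HH1}. The later paper \cite{HH2} starts from the same question and obtains conditional estimates, in which $f(A,B)$ is large unless $A+B$ or $A\cdot B$ is. These were improved in \cite{MP}. Very large sets are treated in \cite{BT} and \cite{Ta}. For small sets, Stevens and de Zeeuw \cite{SdZ} reached the exponent $5/4$ for $x(x+y)$. Recently Lewko \cite{Le}, and independently Miao and Xie \cite{MX}, proved the Szemer\'edi--Trotter theorem in $\bFp^2$. Inserted in Bourgain's argument, it gives the lower bound $\min(n^{4/3},p)$. Over the real numbers, Solymosi and Zahl \cite{SZ} have the exponent $3/2$ for all polynomials that are not of additive or multiplicative form.

A second line of work concerns two-source extractors, which are now known for very small sets (cf. \cite{CZ}, \cite{Li1}) and with exponentially small error for sets of size $p^\alpha$ (cf. \cite{Li2}). Shaltiel \cite{Sh} showed how to recycle the output of such an extractor in order to recover almost all the entropy of its input. This offers a route to strong expanders, but it has two limitations. First, recycling leaves part of the entropy unused, which costs an unbounded factor in $|f(A,B)|$. Second, extractors do not exist for sets much smaller than $\log p$, because every two-colouring of $\bFp\times\bFp$ has a monochromatic product set with sides $\gg\log p$.

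In this paper we give an explicit function which loses only a constant factor, and does so for sets of every size. To our knowledge it is the first explicit complete expander. Apart from B\'ezout's theorem, the only results that we use without proof are Lewko's theorem and Weil's bound.

\section{\bf Statement of the results}

We fix $0<\eta<1$. For each prime $p$ large enough in terms of $\eta$, we define in section \ref{sdef} a function $f=f_{p,\eta}:\bFp\times\bFp\to\bFp$. For the remaining primes we put $f(x,y)=x+y$. From now on, implied constants may depend on $\eta$.

The function is explicit in the following sense. It involves $82$ auxiliary primes, each of which may be chosen arbitrarily in a prescribed interval $[N,2N]$. Given these primes, $f(x,y)$ is computed by a fixed sequence of additions, multiplications and divisions with remainder, performed on integers with $O(\log p)$ digits. The length of the sequence does not depend on $p$.

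Our main result says that $f$ is almost injective on every balanced product set, up to the largest possible order of size. It will be proved in section \ref{slarge}.

\begin{thm}\label{t1}
There are constants $c,C>0$, depending only on $\eta$, with the following property. If $A,B\subset\bFp$ and $|A|=|B|=n$ with $C\le n\le c\sqrt p$, then
$$
|f(A,B)|\ge(1-\eta)n^2.
$$
\end{thm}

Away from the end of the range we have a power saving, which is uniform down to sets of bounded size. This will be proved in section \ref{ssmall}.

\begin{thm}\label{t2}
There is an absolute constant $\delta>0$ such that, for all $A,B\subset\bFp$ with $|A|=|B|=n\le p^{0.49}$,
$$
|f(A,B)|=n^2-O(n^{2-\delta}).
$$
\end{thm}

\begin{cor}\label{c1}
Let $\eta=1/2$. For every prime $p$ and all $A,B\subset\bFp$,
$$
|f(A,B)|\gg\min(|A|^2,|B|^2,p),
$$
with an absolute implied constant. In particular $f$ is a complete expander according to every $\alpha\in(0,1)$.
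\end{cor}

Indeed, let $n=\min(|A|,|B|,\lfloor c\sqrt p\rfloor)$. If $n<C$ the bound is trivial. Otherwise we apply Theorem \ref{t1} to subsets with $n$ elements.

In the language of randomness extraction, Theorem \ref{t1} gives a lossless two-source condenser. It works for all min-entropies between a constant and $\frac12\log_2p-O(1)$.

\begin{rem}
The constants are enormous, and we have not tried to reduce them. The construction uses the digits of $x$ and $y$. It does not decide whether a polynomial of bounded degree can be a complete expander.
\end{rem}

We now describe the method. We read $x$ and $y$ as polynomials over a smaller field, and record their first derivatives at a point $w$, called the \emph{seed}. If $w$ is well spread, these derivatives usually identify $x$ in $A$ and $y$ in $B$. As in \cite{Sh}, the seed has to be computed from $(x,y)$ itself. For small sets our first seed is not spread enough. We improve it in $40$ rounds, each of which gains a constant factor in the exponent by the Szemer\'edi--Trotter theorem. The rounds resemble the alternating extraction of \cite{DP}. For sets of size near $\sqrt p$ no part of the output may be wasted, not even the part which stores the first seed. We therefore choose this seed so that it separates the few elements which the derivatives fail to separate.

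\section{\bf Incidences and tangencies}

In this section we collect the tools. We write $e_r(z)=\exp(2\pi\sqrt{-1}\,z/r)$. Weil's bound states that $|\sum_{z\in\bF_r}e_r(H(z))|\le(\deg H-1)\sqrt r$ when $r$ is prime and $1\le\deg H<r$.

\begin{thm}[{Lewko \cite[Theorem 1]{Le}}]\label{ST}
Let $r$ be a prime. Between $N$ points and $L$ lines in $\bF_r^2$ there are at most $3(NL)^{2/3}+N+L+NL/r$ incidences.
\end{thm}

\begin{lem}\label{heavy}
There is an absolute constant $C_0$ with the following property. Let $M\ge1$, and let $\nu$ be a measure on $\bF_r^2$ of total mass at most $1$, in which each point has mass at most $M^{-2}$. If $\tau\ge C_0(M^{-2}+r^{-1})$, then
$$
\sum_{\ell\,:\,\nu(\ell)\ge\tau}\nu(\ell)\ll1+(M\tau)^{-2},
$$
where $\ell$ runs over lines.
\end{lem}

\begin{proof}
Let $S$ be the sum and $L\le S/\tau$ the number of its terms. Take the $\min(\lceil M^2\rceil,r^2)$ points which lie on the largest number of these lines. Then $S$ is at most $M^{-2}$ times the number of their incidences. Hence
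$$
S\ll(L/M)^{2/3}+1+L(M^{-2}+r^{-1})\le\big(S/(M\tau)\big)^{2/3}+1+S/C_0,
$$
and the result follows if $C_0$ is large.
\end{proof}

Put $D=\lceil2/\eta\rceil$, and from now on let $p$ be large in terms of $\eta$. Fix a prime $P\in[p^{1/3},2p^{1/3}]$. Write $y\in\bFp$ in base $P$ as $y_1+y_2P+y_3P^2$. For $0\le i<D$ put
$$
\pi_i(y)=a+bP,\qquad a=(y_1+iy_2)\bmod P,\qquad b=(y_3+ay_2)\bmod P.
$$
The next lemma is a variant of Zuckerman's point-line condenser \cite{Zu}.

\begin{lem}\label{proj}
Let $B\subset\bFp$ with $|B|=n\le\sqrt p$. Let $B^{(i)}$ be the union of the fibres of $\pi_i|_B$ which have at most $n^{0.3}$ elements. Then
$$
\sum_{0\le i<D}|B^{(i)}|\ge(D-1)n-O(n^{14/15}).
$$
\end{lem}

\begin{proof}
Let $i\ne i'$. The two pairs $(a,b)$ and $(a',b')$ attached to $y$ determine $y$, and satisfy $(i-i')(b-b')=(a-a')^2$ in $\bF_P$. Thus the point $(a,(i-i')b-a^2)$ lies on the line $Y=-2a'X+a'^2+(i-i')b'$, and different $y$ give different incidences. The elements of $B\setminus(B^{(i)}\cup B^{(i')})$ give at most $n^{0.7}$ points and $n^{0.7}$ lines. Since $P\ge n^{2/3}$, Theorem \ref{ST} shows that there are $O(n^{14/15})$ such elements. Hence all but $O(n^{14/15})$ elements of $B$ lie in at least $D-1$ of the sets $B^{(i)}$.
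\end{proof}

The index $i$ will be selected by Bourgain's extractor \cite{Bo},
$$
\chi(x,y)=\Big\lfloor\frac Dp\big((xy+x^2y^2)\bmod p\big)\Big\rfloor .
$$
We include a short proof of what we need. A wider range is obtained in \cite{Le}.

\begin{lem}\label{coin}
Let $p^{0.49}\le n\le\sqrt p$, and let $A,B\subset\bFp$ have at most $n$ elements each. Then $\chi$ takes each value $0\le i<D$ on $|A||B|/D+O(n^2p^{-1/50})$ pairs of $A\times B$.
\end{lem}

\begin{proof}
Put $\gamma(x)=(x,x^2)$. Let $r_A(z)\le2n$ be the number of triples in $A^3$ with $\gamma(x_1)+\gamma(x_2)+\gamma(x_3)=z$. Each $z'=\gamma(x_1)+\gamma(x_2)$ has at most two such representations. If $z-z'$ is on the parabola, then $(z_1,z_2-z_1^2)$ is on the line $Y=-2z_1'X+z_1'^2+z_2'$. There are at most $n^2\le p$ such lines. By Theorem \ref{ST}, for $t\ge8$ there are $O(n^4/t^3+n^2/t)$ points $z$ with $r_A(z)\ge t$. We sum this dyadically over $t\ge\sqrt n$, and use $\sum r_A(z)\le n^3$ for the other points. This gives $\sum r_A(z)^2\ll n^{7/2}$, and the same holds for $B$.

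For $\lambda\ne0$ let $S=\sum_{A\times B}e_p(\lambda(xy+x^2y^2))$. By H\"older's inequality, $|S|^3\le n^2\sum_zr_A(z)|G(z)|$, where $G(z)=\sum_{y\in B}c_y\,e_p(\lambda\langle z,\gamma(y)\rangle)$ with suitable $|c_y|=1$. We have $\sum|G(z)|^6\le p^2\sum r_B(z)^2$. Hence
$$
|S|^3\le n^2\Big(\sum r_A\Big)^{2/3}\Big(\sum r_A^2\Big)^{1/6}\Big(\sum|G|^6\Big)^{1/6}\ll n^{31/6}p^{1/3},
$$
so that $S\ll n^2p^{-1/40}$. It remains to expand the indicator function of an interval in its Fourier series, whose coefficients have $\ell^1$-norm $O(\log p)$.
\end{proof}

For $X\in\bF_r[T]$ and $w\in\bF_r$, the \emph{$m$-jet} of $X$ at $w$ is the vector
$$
\big(X(w),X'(w),\dots,X^{(m-1)}(w)\big)\in\bF_r^m.
$$
Given a set of polynomials containing $X$, the \emph{$m$-class} of $X$ at $w$ consists of those members which have the same $m$-jet at $w$ as $X$. The following lemma is a form of the tangency bounds of Ellenberg, Solymosi and Zahl \cite{ESZ}, \cite{Za}, and of the condenser of Kalev and Ta-Shma \cite{KT}. We give the proof since we need a constant independent of $r$, for sets of all sizes.

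\begin{lem}\label{jet}
Let $1\le m\le u<r$ with $r$ prime, and let $\mathcal A\subset\bF_r[T]$ be a set of $n$ polynomials of degree less than $u$. For any real $K\ge1$, the number of pairs $(X,w)\in\mathcal A\times\bF_r$ for which the $m$-class of $X$ at $w$ has more than $K$ elements is $O_u\big(n(n/K)^{1/m}\big)$.
\end{lem}

\begin{proof}
Call $w$ a contact point of $X$ if the class of $X$ at $w$ has at least two elements. Put $h=\lceil m(2n)^{1/m}\rceil$. We first show that some $X\in\mathcal A$ has at most $2uh$ contact points. We may assume that $h<r$.

Consider the polynomials $H(T,Y_0,\dots,Y_{m-1})$ of degree at most $uh$ in $T$ and of total degree at most $h$ in the $Y_l$. They form a space of dimension $(uh+1)\binom{h+m}m>n(2uh+1)$. The polynomial $H_X=H(T,X,\dots,X^{(m-1)})$ has degree at most $2uh$. Hence there is $H\ne0$ with $H_X=0$ for all $X\in\mathcal A$. Choose it of least total degree in the $Y_l$. It involves some $Y_l$, and we take $l$ maximal. Since $h<r$, the polynomial $G=\partial H/\partial Y_l$ is not zero. By minimality, $G_X\ne0$ for some $X\in\mathcal A$.

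Let $w$ be a contact point of this $X$. For some $Z\in\mathcal A$, the difference $Z-X$ vanishes at $w$ to an order $d$ with $m\le d<u$. As $u<r$, its $l$-th derivative vanishes to order exactly $d-l\ge1$. Taylor expansion gives
$$
0=H_Z-H_X\equiv G_X\cdot(Z-X)^{(l)}\pmod{(T-w)^{d-l+1}}.
$$
Thus $G_X(w)=0$, and $X$ has at most $2uh$ contact points.

Let $k_w$ be the number of classes at $w$. Deleting $X$ from $\mathcal A$ lowers $\sum_w(|\mathcal A|-k_w)$ by the number of its contact points. By induction this sum is at most $2uhn$. At most $2(n-k_w)$ polynomials have $w$ as a contact point, so the lemma holds for $K=1$.

For $1<K<n$, keep each polynomial independently with probability $1/K$. Let $(X,w)$ have a class of more than $K$ elements. With probability at least $(1-e^{-1/2})/K$, both $X$ and another member of this class are kept. The number $n'$ of polynomials kept satisfies $\mathbb E\,n'^2\le2(n/K)^2$, whence $\mathbb E\,n'^{1+1/m}\le2(n/K)^{1+1/m}$. The case $K=1$, applied to the polynomials kept, gives the result. For $K\ge n$ there is nothing to prove.
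\end{proof}

\section{\bf Definition of the function $\boldsymbol{f(x,y)}$}\label{sdef}

We use the absolute constants
$$
\varepsilon=\frac1{400},\quad R=40,\quad g=10^{14},\quad U=g^{R+1},\quad u=2U+1,
$$
and we put $j=(1-\varepsilon)g$ and $j'=\varepsilon g$. The orders of the jets will be the integers
$$
m_t=\frac{\varepsilon U}{Rg^t}\quad(0\le t<R),\qquad m_R=\frac{(1-\varepsilon)U}{g^R}.
$$
We also put $m_0'=m_0-1$, and $m_t'=m_t$ for $t\ge1$. Then $\sum_tm_tg^t=U$, and $m_t'\ge2j$ for $t<R$.

Choose a prime $q=q_0$ between $\frac18(p/D)^{1/(2U)}$ and $\frac14(p/D)^{1/(2U)}$. For $0\le t<R$, choose in turn primes
$$
r_t\in[q_t^j,2q_t^j],\qquad q_{t+1}\in[r_tq_t^{j'},2r_tq_t^{j'}].
$$
We have $q_t^g\le q_{t+1}\le4q_t^g$. Since $p$ is large,
\begin{equation}\label{sizes}
q^{g^t}\le q_t\le(4q)^{g^t},\qquad q^U\asymp\sqrt p,\qquad q^u\ge p.
\end{equation}
In round $t$ we identify $x\in\bFp$ with the polynomial over $\bF_{q_t}$ whose coefficients are the digits of $x$ in base $q_t$. Its degree is less than $u$.

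\medskip\noindent\textit{The rounds.}
Let $x,y\in\bFp$, and let a first seed $w_0\in\bF_q$ be given. For $t=0,1,\dots,R$, let $\xi_t$ be the $m_t'$-jet of $x$ at $w_t$, and let $\zeta_t$ be the $m_t$-jet of $y$ at $w_t$.

If $t<R$, the next seed is defined as follows. Let $\xi'$ and $\xi''$ be the first and the second block of $j$ coordinates of $\xi_t$. We read them as integers in base $q_t$, and thus as elements of $\bF_{r_t}$. Let $\xi^*\in\bF_{q_t}^{j'}$ consist of the first $j'$ coordinates of $\xi_t$. Define $\zeta',\zeta'',\zeta^*$ in the same way from $\zeta_t$. We put
\begin{equation}\label{next}
z=\xi'\zeta'+\xi''+\zeta''\in\bF_{r_t},\qquad z^*=\xi^*+\zeta^*\in\bF_{q_t}^{j'}.
\end{equation}
Reading $z^*$ as an integer in base $q_t$, we set $w_{t+1}=z+r_tz^*\in\bF_{q_{t+1}}$.

Note that $w_{t+1}$ determines $z$ and $z^*$. If $\xi_t$ and $w_{t+1}$ are given, then $\zeta^*$ is determined, and $\zeta''$ is determined by $\zeta'$. Hence
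\begin{equation}\label{balanced}
\text{given $\xi_t$ and $w_{t+1}$, there are at most $q_t^{m_t-g}$ possible $\zeta_t$.}
\end{equation}
Likewise, given $\zeta_t$ and $w_{t+1}$, there are at most $q_t^{m_t'-g}$ possible $\xi_t$.

\medskip\noindent\textit{The first seed.}
For an integer $0\le z<q^u$ with digits $z_1,\dots,z_u$ in base $q$, put
$$
S_l(z)=\sum_{k=1}^uz_k^{2^{kl}}\in\bF_q,\qquad\Psi_d(z)=(S_1(z),\dots,S_d(z)).
$$
Let $X\in\bF_q[T]$ be the polynomial attached to $x$ in round $0$. Let $V(x)\in\bF_q^{500u}$ list the coefficients of $1,X,\dots,X^{31}$, with $l(u-1)+1$ places for $X^l$ and zeros in the remaining places. By Vandermonde's determinant, any $32$ of the vectors $V(x)$ are linearly independent. In $\bF_q^{506u}$ we define
$$
\varphi(x)=\big(V(x),\Psi_{4u}(x),\Psi_{2u}(x)\big),\qquad
\psi_i(y)=\big(\Psi_{504u}(\pi_i(y)),\Psi_{2u}(y)\big),
$$
and we put $\sigma_i(x,y)=\langle\varphi(x),\psi_i(y)\rangle\in\bF_q$.

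\medskip\noindent\textit{The output.}
Run the rounds with $w_0=\sigma_i(x,y)$, and put
$$
F_i(x,y)=(w_0,\xi_0,\zeta_0,\dots,\xi_R,\zeta_R).
$$
By \eqref{next}, this list determines all the seeds. Finally, $f(x,y)$ is the integer whose digits in mixed radix are $i=\chi(x,y)$ and the entries of $F_i(x,y)$. It belongs to $\{0,\dots,p-1\}$, because \eqref{sizes} gives
$$
Dq\prod_{t=0}^Rq_t^{m_t+m_t'}\le D(4q)^{2U}\le p.
$$

\section{\bf Two properties of the first seed}

In this section we fix $i$ and omit it from $\sigma_i$, $\psi_i$ and $\pi_i$. The power sums $S_l$ are used in the spirit of the subspace evasive sets of Dvir and Lovett \cite{DL}. Put $T_0=2^{504u^3}$.

\begin{lem}\label{evasive}
Let $u\le d\le504u$, and let $Z$ be a set of more than $T_0$ integers in $[0,q^u)$. Then the affine span of $\Psi_d(Z)$ has dimension greater than $d-u$.
\end{lem}

\begin{proof}
Otherwise the digit vectors of $Z$ satisfy $u$ equations $\langle v,\Psi_d(z)\rangle=c_v$, with linearly independent vectors $v$. These equations have degree at most $2^{ud}$. By B\'ezout's theorem, their solution set over $\overline{\bF}_q$ contains an irreducible curve. Take a place of this curve at which some coordinate has a pole. For each $z_k$ having a pole there, let $o_k>0$ be its order.

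The affine functions $l\mapsto\log_2o_k+kl$ have distinct slopes. Hence their maximum is attained by a single $k$, except for at most $u-1$ values of $l$. For all other $l$, the function $S_l$ has a pole of order $\max_ko_k2^{kl}$, and these orders are distinct. Some non-zero combination of the vectors $v$ has coordinate $0$ at every exceptional $l$. The corresponding combination of the $S_l$ has a pole, but it is constant on the curve. This is a contradiction.
\end{proof}

The first property is a bound of Zarankiewicz type. For general bounds of this kind see \cite{MST}.

\begin{prop}\label{zar}
Let $|A|=|B|=n$ and $s\in\bF_q$. There are $O(\sqrt n)$ elements $x\in A$ for which
$$
N(x)=\{y\in B\,:\,\sigma(x,y)=s\}
$$
has at least $n^{1-1/(3000U)}$ elements. The same holds with the roles of $x$ and $y$ exchanged.
\end{prop}

\begin{proof}
Put $T_1=T_0^2+1$. We first show that $\sigma$ is not constant on any $A_0\times B_0$ with $|A_0|=|B_0|=T_1$. If it were, the differences of $\varphi(A_0)$ and those of $\psi(B_0)$ would span orthogonal subspaces of $\bF_q^{506u}$. If $|\pi(B_0)|>T_0$, then by Lemma \ref{evasive} their dimensions exceed $3u$ and $503u$, which is impossible. Otherwise $\pi$ is constant on some $B_1\subset B_0$ with $|B_1|>T_0$. Then the differences of $\Psi_{2u}(A_0)$ and those of $\Psi_{2u}(B_1)$ span orthogonal subspaces of $\bF_q^{2u}$. Both have dimension greater than $u$, which is again impossible.

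The rest of the proof is symmetric in $x$ and $y$. We may assume that $n$ is large. Put $E=506u$ and $\theta=n^{-1/(3000U)}$. Call $(y_1,\dots,y_l)\in B^l$ rich if the affine span of $\psi(y_1),\dots,\psi(y_l)$ contains $\psi(y)$ for at least $T_1$ elements $y\in B$. By the first paragraph, a rich tuple lies in $N(x)^l$ for fewer than $T_1$ elements $x$.

Suppose that $|N(x)|\ge\theta n$, and choose $y_1,\dots,y_{E+2}\in N(x)$ independently at random. For some $l=l(x)\le E+1$, the point $\psi(y_{l+1})$ lies in the affine span of the preceding ones with probability at least $1/(E+1)$. The tuples $(y_1,\dots,y_l)$ which are not rich contribute at most $T_1/(\theta n)$ to this probability. Hence $N(x)^l$ contains $\gg(\theta n)^l$ rich tuples. By double counting, $l(x)=l$ for $O(\theta^{-l})$ elements $x$. Since $\theta^{-E-1}\le\sqrt n$, the result follows.
\end{proof}

The second property says that, on large sets, $\sigma(x,y)$ and $\sigma(x',y)$ are nearly independent, however $x'$ is matched to $x$. The moment argument follows Raz \cite{Ra} and Cohen, Raz and Segev \cite{CRS}. Here it must also absorb the last block of $\psi$.

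\begin{prop}\label{nm}
Let $p^{0.49}\le n\le\sqrt p$. Let $A,B\subset\bFp$ have at most $n$ elements each, and assume that the fibres of $\pi|_B$ have at most $n^{0.3}$ elements. Let $\omega:A\to\bFp$ be injective and without fixed points. Put $\Delta=n^2p^{-1/4000}$. Then, for every $s\in\bF_q$,
\begin{align}
|\{(x,y)\in A\times B:\sigma(x,y)=s\}|&=\frac{|A||B|}q+O(\Delta),\label{one}\\
|\{(x,y)\in A\times B:\sigma(x,y)=\sigma(\omega(x),y)=s\}|&=\frac{|A||B|}{q^2}+O(\Delta).\label{two}
\end{align}
\end{prop}

\begin{proof}
It suffices to show that, for $(\lambda,\lambda')\ne(0,0)$,
$$
S=\sum_{x\in A}\sum_{y\in B}e_q\big(\lambda\sigma(x,y)+\lambda'\sigma(\omega(x),y)\big)\ll\Delta.
$$
Replacing $(A,\omega)$ by $(\omega(A),\omega^{-1})$ if necessary, we may assume that $\lambda\ne0$. For $(v,v')\in\bF_q^{504u}\times\bF_q^{2u}$ put
$$
W(v,v')=\frac1n\sum_{y\in B}e_q\big(\langle(v,v'),\psi(y)\rangle\big).
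$$
Call $(v,v')$ large if $|W(v,v')|\ge p^{-1/500}$.

Let $N$ be the least power of $q$ with $N\ge P^2$, so that $N\le p^{0.67}$. Consider the functions $h_v(z)=e_q(\langle v,\Psi_{504u}(z)\rangle)$ on $0\le z<N$. The scalar product of two different $h_v$ factors over the digits of $z$. Each factor is an exponential sum with a non-constant polynomial of bounded degree. By Weil's bound the scalar product is $O(\sqrt N)$. Thus the Gram matrix of any $L$ of these functions has norm $O(N+L\sqrt N)$.

For fixed $v'$ we can write $W(v,v')=\sum_zc(z)h_v(z)$, where $n|c(z)|\le|\pi^{-1}(z)\cap B|$. Hence $\sum|c(z)|^2\le n^{-0.7}\le p^{-0.343}$. If $(v,v')$ is large for $L$ vectors $v$, we get
$$
Lp^{-0.004}\ll p^{-0.343}(N+L\sqrt N)\le p^{0.327}+Lp^{-0.008}.
$$
Therefore $L\le p$, and there are at most $pq^{2u}\le p^{3.1}$ large vectors in all.

By H\"older's inequality,
$$
|S|^8\le n^8\sum_{x_1,\dots,x_8\in A}\Big|W\Big(\sum_{k=1}^8(-1)^k\big(\lambda\varphi(x_k)+\lambda'\varphi(\omega(x_k))\big)\Big)\Big|.
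$$
For all but $O(n^7)$ tuples, the sixteen elements $x_k,\omega(x_k)$ are distinct. Any $32$ vectors $V(x)$ are independent and $\lambda\ne0$, so a given argument of $W$ comes from $O(1)$ such tuples. Hence
$$
|S|^8\ll n^8\big(n^7+p^{3.1}+n^8p^{-1/500}\big)\ll n^{16}p^{-1/500}.\qedhere
$$
\end{proof}

\section{\bf Expansion of small sets -- Proof of Theorem \ref{t2}}\label{ssmall}

Let $|A|=|B|=n\le p^{0.49}$. We may assume that $n$, and hence $p$, is large. Fix $i$, choose $(x,y)\in A\times B$ uniformly at random, and let $w_t=w_t(x,y)$ be the seeds of $F_i(x,y)$. Classes of $x$ are taken in $A$, and classes of $y$ in $B$. An event is \emph{negligible} if its probability is $O(n^{-\delta})$ for some absolute $\delta>0$. We shall discard a bounded number of negligible events.

Say that $x$ is \emph{isolated} if, for some $t$, its $m_t'$-class at $w_t$ is $\{x\}$. Define this for $y$ in the same way, with $m_t$. If both are isolated, then no other pair of $A\times B$ has the same value of $F_i$. There are only $D$ values of $i$. It is therefore enough to show that $x$ and $y$ are isolated outside a negligible event.

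We measure the spread of the seeds by
\begin{align*}
a_t&=-\log\frac{|\{y'\in B:w_t(x,y')=w_t(x,y)\}|}n,\\
b_t&=-\log\frac{|\{x'\in A:w_t(x',y)=w_t(x,y)\}|}n,
\end{align*}
on the scale $\kappa_t=(g^t/U)\log n$. By \eqref{sizes} we have $n\le q^{0.99U}$, so that
\begin{equation}\label{kappa}
\kappa_t\le0.99\log q_t .
\end{equation}
We use two observations repeatedly, together with their analogues for $y$ and $b_t$.

\smallskip
(I) For fixed $x$, the pairs $(x,y)$ with $a_t\le\theta$ give at most $e^\theta$ values of $w_t$.

\smallskip
(II) Fix $\theta\ge\kappa_0/3000$ and $1\le m\le u$. Outside a negligible event, if $a_t\ge\theta$, then the $m$-class of $x$ at $w_t$ has at most $\max(1,ne^{-0.999m\theta})$ elements.

\smallskip\noindent
The first is clear. For the second, Lemma \ref{jet} shows that $O(ne^{0.999\theta})$ pairs $(x,w)$ have a larger class. Each of them occurs together with $a_t\ge\theta$ with probability at most $e^{-\theta}/n$.

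By (II) we may assume that
\begin{equation}\label{goal}
\begin{aligned}
m_t'a_t\ge1.002\log n&\ \Rightarrow\ x\text{ is isolated},\\
m_tb_t\ge1.002\log n&\ \Rightarrow\ y\text{ is isolated}.
\end{aligned}
\end{equation}
Put $\Lambda=10^8$. We divide the pairs $(x,y)$ into two kinds.

\medskip\noindent
1) \textit{Pairs with $\max(a_t,b_t)\ge\Lambda\kappa_t$ for some $t<R$.}
Fix this $t$, and put $\lambda=\Lambda\kappa_t$. For every index $l$ we have $m_l'\kappa_l\ge(\log n)/32000$. So if $a_t,b_t\ge\lambda$, then \eqref{goal} applies to both $x$ and $y$.

Suppose that $b_t\ge\lambda>a_t$, the other case being symmetric. Then $y$ is isolated. Since $j'\lambda<\log n$, we may assume by (II) that the $j'$-class of $y$ at $w_t$ has at most $ne^{-0.999j'\lambda}$ elements. By the formula for $z^*$ in \eqref{next}, this class is determined by $x$, $w_t$ and $w_{t+1}$. Hence, by (I), the probability that in addition $a_{t+1}<j'\lambda/2$ is at most
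$$
\exp(\lambda+j'\lambda/2-0.999j'\lambda),
$$
which is negligible. We may thus assume that $a_{t+1}\ge j'\lambda/2=125000\,\kappa_{t+1}$. Then $x$ is isolated by \eqref{goal}.

\medskip\noindent
2) \textit{Pairs with $a_t,b_t<\Lambda\kappa_t$ for all $t<R$.}
Put $\rho_t=\min(1.3^t/3000,\,1.005)$. We show by induction that, outside a negligible event, these pairs satisfy
\begin{equation}\label{ind}
\min(a_t,b_t)\ge\rho_t\kappa_t\qquad(0\le t\le R).
\end{equation}
This will finish the proof by \eqref{goal}, since $\rho_R=1.005$ and $m_R\kappa_R=0.9975\log n$.

Let $t=0$. For fixed $y$, observation (I) leaves at most $e^{\Lambda\kappa_0}\le n^{0.1}$ values of $w_0$. For each of them, Proposition \ref{zar} leaves $O(\sqrt n)$ elements $x$ with $a_0<\rho_0\kappa_0$. So this inequality is negligible among the pairs under consideration, and the same holds for $b_0$.

Assume \eqref{ind} for some $t<R$. By symmetry it is enough to treat $a_{t+1}$. Put
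$$
\lambda=\Lambda\kappa_t,\qquad M=\exp(0.999j\rho_t\kappa_t),\qquad\tau=\exp(-\rho_{t+1}\kappa_{t+1}-2\lambda).
$$
We have $\lambda=10^{-6}\kappa_{t+1}$ and $\log M\ge0.996\rho_t\kappa_{t+1}$. Also $\kappa_{t+1}\le(\log n)/g$, and $\log r_t\ge1.007\kappa_{t+1}$ by \eqref{kappa}. It follows that
\begin{equation}\label{num}
M^2\le n,\qquad M^{0.2}\ge e^{4\lambda},\qquad\tau\ge M^{-1.4},\qquad\tau\ge r_t^{-0.999}.
\end{equation}

We first limit the number of seeds. Let $p_w$ be the probability that $w_t=w$. If $w_t=w$ and $a_t,b_t<\lambda$, then each of $x$ and $y$ lies in a set of at most $e^\lambda p_wn$ elements which depends only on $w$. The values $w$ with $p_w<e^{-3\lambda}$ therefore contribute a probability at most $\sum e^{2\lambda}p_w^2\le e^{-\lambda}$. After discarding them, at most $e^{3\lambda}$ values remain.

Fix one such $w$, and form the jets at $w$ of all elements of $A$ and $B$. Call $x\in A$ light at $w$ if its $j$-class has at most $n/M$ elements. Call $y\in B$ light at $w$ if its $2j$-class has at most $n/M^2$ elements. Let $\nu_w$ be the measure on $\bF_{r_t}^2$ obtained by placing mass $1/n$ at the point $(\zeta',\zeta'')$ of each light $y$. Let $\ell_w(x,y)$ be the line of slope $-\xi'$ through $(\zeta',\zeta'')$. A given slope comes from at most $n/M$ light elements $x$. By Lemma \ref{heavy} and \eqref{num}, the number of pairs of light elements with $\nu_w(\ell_w(x,y))\ge\tau$ is at most
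$$
\frac{n^2}M\sum_{\nu_w(\ell)\ge\tau}\nu_w(\ell)\ll\frac{n^2}M(1+M^{0.8})\ll n^2e^{-4\lambda}.
$$
The union of these sets of pairs over the remaining $w$ is negligible.

By (II) and \eqref{ind}, we may assume that $x$ and $y$ are light at their own seed $w=w_t(x,y)$. By the last paragraph we may also assume that $\nu_w(\ell_w(x,y))<\tau$. By the formula for $z$ in \eqref{next}, this line is determined by $x$, $w_t$ and $w_{t+1}$. So these three data confine $y$ to at most $\tau n$ elements. By (I), the probability that in addition $a_{t+1}<\rho_{t+1}\kappa_{t+1}$ is at most
$$
\tau\exp(\lambda+\rho_{t+1}\kappa_{t+1})=e^{-\lambda}.
$$
This proves \eqref{ind} for $t+1$, and Theorem \ref{t2} follows.\qed

\section{\bf Expansion of sets of size near $\boldsymbol{\sqrt p}$ -- Proof of Theorem \ref{t1}}\label{slarge}

Let $|A|=|B|=n$ with $p^{0.49}\le n\le c\sqrt p$, and put $\theta=\eta/(8D)$. The sets $B^{(i)}$ are those of Lemma \ref{proj}. The symbol $o(\cdot)$ refers to $p\to\infty$, uniformly in $A$ and $B$.

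\begin{prop}\label{crit}
If $c$ is small enough and $p$ is large enough in terms of $\eta$, then for each $i$ the map $F_i$ becomes injective on $A\times B^{(i)}$ after the removal of at most $3\theta n^2$ pairs.
\end{prop}

\begin{proof}
Write $B'=B^{(i)}$ and $\sigma=\sigma_i$. We may assume that $|B'|\ge\theta n$.

\medskip\noindent
1) \textit{An independent first seed.}
Choose $(x,y,s)\in A\times B'\times\bF_q$ uniformly at random, and run the rounds with $w_0=s$. For $0\le t\le R+1$, let $A_t$ be the set of elements of $A$ whose $m_l'$-jet at $w_l$ is $\xi_l$ for all $l<t$. Define $B_t\subset B'$ in the same way, with $m_l$ and $\zeta_l$. Conditionally on $s$ and on the jets of the rounds before $t$, the pair $(x,y)$ is uniform on $A_t\times B_t$.

For fixed $s$ and $y$, the possible sets $A_R$ partition $A$ into at most $\prod_{t<R}q_t^{m_t}\le p^\varepsilon$ parts. The same holds for $B_R$ when $s$ and $x$ are fixed. Hence the event $\mathcal S$ that $|A_R|,|B_R|\ge2$ has probability $1-o(1)$.

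For constants $K_t\ge1$ to be chosen, let $\mathcal G_t$ be the event that
\begin{equation}\label{shrink}
|A_{t+1}|\le\max\Big(1,\frac{K_t|A_t|}{q_t^{m_t'}}\Big),\qquad
|B_{t+1}|\le\max\Big(1,\frac{K_t|B_t|}{q_t^{m_t}}\Big).
\end{equation}
For a given set $A_t$, Lemma \ref{jet} shows that the first inequality fails for
\begin{equation}\label{fail}
O\big(|A_t|\,q_tK_t^{-1/u}\big)
\end{equation}
pairs $(x,w_t)\in A_t\times\bF_{q_t}$. The same holds for the second one. As $w_0$ is uniform, $\mathcal G_0$ fails with probability $O(K_0^{-1/u})$.

Let $1\le t\le R$. Condition on $s$, on the jets of the rounds before $t-1$, and on $\xi_{t-1}$. Then $A_t$ and $B_{t-1}$ are fixed, $(x,y)$ is uniform on $A_t\times B_{t-1}$, and $w_t$ depends only on $y$. On $\mathcal S\cap\mathcal G_{t-1}$, the jet $\zeta_{t-1}$ takes a value whose conditional probability is
$$
|B_t|/|B_{t-1}|\le K_{t-1}q_{t-1}^{-m_{t-1}}.
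$$
By \eqref{balanced}, the values of this kind which lead to a prescribed $w_t$ have total probability at most $K_{t-1}q_{t-1}^{-g}\le4K_{t-1}/q_t$. We combine this with \eqref{fail}, and argue symmetrically for the second inequality in \eqref{shrink}. This shows that $(\mathcal S\cap\mathcal G_{t-1})\setminus\mathcal G_t$ has probability $O(K_{t-1}K_t^{-1/u})$.

We can therefore choose $K_0,\dots,K_R$ in turn, depending only on $\eta$, so that $\mathcal S$ and all the $\mathcal G_t$ hold with probability at least $1-\theta$. Put $K=K_0\cdots K_R$. On this event, \eqref{sizes} gives
$$
|A_{R+1}|\le\max(1,Knq^{1-U}),\qquad|B_{R+1}|\le\max(1,Knq^{-U}).
$$
Since $q^U\asymp\sqrt p$, we can choose $c$ so that $Kn\le\theta q^U$. Call $(x,y,s)$ \emph{good} if $|A_{R+1}|\le\theta q$ and $|B_{R+1}|=1$. We have shown that at least $(1-\theta)qn|B'|$ triples are good.

\medskip\noindent
2) \textit{The actual first seed.}
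Fix $s$, and sort the pairs $(x,y)\in A\times B'$ according to the first $2j$ coordinates of all $\xi_t$ and $\zeta_t$ with $t<R$. The number of cells is at most
$$
\prod_{t<R}q_t^{4j}\le(4q)^{8g^R}\le p^{4/g}.
$$
These coordinates determine all the seeds, so each cell is a product set. Inside a cell, $A_{R+1}$ depends only on $x$, and $B_{R+1}$ only on $y$. Hence the pairs of a cell for which $(x,y,s)$ is good again form a product set $A^*\times B^*$. Moreover $A^*$ is a disjoint union of sets $A_{R+1}$, each with at most $\theta q$ elements. We call them the parts of $A^*$.

Call the pair $(x,y)$ good if $(x,y,\sigma(x,y))$ is good. Apply \eqref{one} to each $A^*\times B^*$, with $\omega(x)=x+1$ say, and sum over the cells and over $s$. Since
\begin{equation}\label{err}
q^2p^{4/g}\Delta=o(n^2),
\end{equation}
all but $\theta n^2+o(n^2)$ pairs of $A\times B'$ are good.

\medskip\noindent
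3) \textit{Collisions between good pairs.}
Let two different good pairs $(x,y)$ and $(x',y')$ have the same value of $F_i$. They have the same first seed $s$ and lie in the same set $A^*\times B^*$. Furthermore $y=y'$, the elements $x$ and $x'$ lie in the same part of $A^*$, and
$$
\sigma(x,y)=\sigma(x',y)=s.
$$
Order each part cyclically. For $1\le l<\theta q$, let $\omega_l$ be the shift by $l$ places, defined on the parts with more than $l$ elements. It is injective and has no fixed point, and $x'=\omega_l(x)$ for some $l$. By \eqref{two}, the number of such pairs $(x,y)$ in $A^*\times B^*$ is at most
$$
\theta q\Big(\frac{|A^*||B^*|}{q^2}+O(\Delta)\Big).
$$
We sum over the cells and over $s$, and use \eqref{err}. At most $\theta n^2+o(n^2)$ good pairs collide with another good pair. Removing these, and the pairs which are not good, proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
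If $C$ is large, then so is $p$, and Theorem \ref{t2} covers the range $C\le n\le p^{0.49}$. Let $p^{0.49}\le n\le c\sqrt p$. The value $f(x,y)$ determines both $i=\chi(x,y)$ and $F_i(x,y)$. By Proposition \ref{crit} and Lemmas \ref{coin} and \ref{proj},
$$
|f(A,B)|\ge\sum_{0\le i<D}\Big(\frac{n|B^{(i)}|}D-3\theta n^2-o(n^2)\Big)
\ge\Big(1-\frac1D-3D\theta-o(1)\Big)n^2 .
$$
Since $1/D\le\eta/2$ and $3D\theta=3\eta/8$, this is at least $(1-\eta)n^2$.
\end{proof}

\end{document}
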